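\documentclass[reqno,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\itm}[2]{\langle #1,#2\rangle}

\title{Counting Row-Complete Latin Squares and Tuscan-$k$ Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Latin square is row-complete if no ordered pair of symbols appears twice in horizontally consecutive cells, and complete if the same also holds vertically. Higham constructed row-complete Latin squares of all composite orders, leaving the prime orders open. We settle the existence problem for all sufficiently large orders $n$, and show that there are
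\begin{itemize}
\item $\left((1+o(1))n/\e^3\right)^{n^2}$ row-complete Latin squares;
\item $\left((1+o(1))n/\e^4\right)^{n^2}$ complete Latin squares;
\item $\left((1+o(1))n/\e^{k+2}\right)^{n^2}$ Latin Tuscan-$k$ squares, for each fixed $k$.
\end{itemize}
In particular, the Tuscan-$k$ squares of Golomb and Taylor exist for all large orders, odd as well as even.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Row-complete and complete Latin squares}

A Latin square of order $n$ is \emph{row-complete} if each ordered pair of distinct symbols occupies two consecutive cells of a row exactly once. It is \emph{complete} if its transpose is row-complete too. Williams~\cite{Williams} used row-complete squares to balance carry-over effects in experiments, and constructed them for all even $n$. Determining the odd orders for which they exist is a classical problem; see the book of Keedwell and D\'enes~\cite{KD} and the survey of Ollis~\cite{Ollis}.

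Gordon~\cite{Gordon} showed that every sequenceable group gives a complete Latin square, and that no nontrivial abelian group of odd order is sequenceable. Ollis and Tripp~\cite{OT} obtained complete Latin squares for every odd order at which there is a nonabelian group. Archdeacon, Dinitz, Stinson and Tillson~\cite{ADST} found row-complete squares of orders $9$ and $15$, and Higham~\cite{Higham} extended this to every composite order. There are none of orders $3$, $5$ and $7$. The general constructions for odd $n$ depend on a factorization of $n$, and we know of no earlier infinite family of prime orders.

We prove that both kinds of squares exist for all large orders, and we count them. Let $R_n$ and $C_n$ be the numbers of row-complete and complete Latin squares of order $n$.

\begin{theorem}\label{thm:complete}
For some absolute constant $c>0$ and all sufficiently large $n$,
\[
 R_n=\left((1\pm n^{-c})\frac{n}{\e^3}\right)^{n^2}
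 \qquad\text{and}\qquad
 C_n=\left((1\pm n^{-c})\frac{n}{\e^4}\right)^{n^2}.
\]
\end{theorem}

\subsection{Tuscan-$k$ squares}

A \emph{Tuscan-$k$ square} is an $n\times n$ array whose rows are permutations of $n$ symbols, such that for all $1\le j\le k$ and all symbols $a,b$, at most one row has $b$ exactly $j$ places to the right of $a$. These squares were introduced by Golomb and Taylor~\cite{GT} and studied further by Etzion, Golomb and Taylor~\cite{EGT}. When $n+1$ is prime, the multiplication table modulo $n+1$ is an example for every $k$. The existence problem has been open for each $k\ge2$, and we know of no earlier Tuscan-$2$ square of odd order greater than $1$.

\begin{theorem}\label{thm:tuscan}
For each $k\ge1$ there is $c>0$ such that, for all sufficiently large $n$, the number of Latin squares of order $n$ that are Tuscan-$k$ squares is
$\left((1\pm n^{-c})n/\e^{k+2}\right)^{n^2}$.
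\end{theorem}

\subsection{Other sets of distances}

Let $S$ be a finite nonempty set of vectors of the form $(0,j)$ or $(j,0)$ with $j$ a positive integer. Call a Latin square $L$ \emph{$S$-complete} if, for each $s\in S$, the ordered pairs $(L(z),L(z+s))$ are distinct. Here $z$ ranges over the cells for which $z+s$ is also a cell.

\begin{theorem}\label{thm:main}
For each such $S$ there is $c>0$ such that, for all sufficiently large $n$, the number of $S$-complete Latin squares of order $n$ is
\[
 \left((1\pm n^{-c})\frac{n}{\e^{2+|S|}}\right)^{n^2}.
\]
\end{theorem}

The sets $\{(0,1)\}$ and $\{(0,1),(1,0)\}$ give Theorem~\ref{thm:complete}, and $\{(0,1),\ldots,(0,k)\}$ gives Theorem~\ref{thm:tuscan}.

\subsection*{Overview of the proofs}

We follow the plan by which Tang and Zhao~\cite{TZ} count near-spanning transversals. A completing structure is set aside first, and almost-perfect matchings outside it are counted by a theorem of Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKL}. Each counted object is then trimmed and completed, and few of them have the same completion. Also as in~\cite{TZ}, we count inside a random restriction and recover the lost factor by double counting.

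Two parts of this plan need new arguments. First, $S$-completeness couples neighboring cells, so it is not a single matching problem. We fill the square in boundedly many stages, each of which is one. Second, Tang and Zhao extract their completion theorem from work of Montgomery, and we have to prove ours. We plant cells whose neighbors are fixed but whose own symbols can change, and connect them into a routing network that corrects any balanced error on a reserved set. Exchanging symbols between matchings on almost the same vertex set is an idea used by Bowtell and Montgomery~\cite{BM}. Correcting all possible errors with one sparse family of gadgets is the principle of the refined absorption of Delcourt and Postle~\cite{DP}. The routing uses ideas of Bene\v s~\cite{Benes} and Valiant~\cite{Valiant}.

The upper bound uses the entropy argument with a random order, as in~\cite{Rad,Luria,TZ}. We modify it to allow for squares in which nearby symbols are strongly correlated.

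\subsection*{Notation}

Logarithms are natural, and $x_+=\max\{x,0\}$. Implicit constants depend only on $S$. Every parameter in a hierarchy has the form $n^{-a}$ with a constant $a>0$, and $x\ll y$ means that $x\le y^K$ for a sufficiently large constant $K$. We ignore rounding where it has no effect.

\subsection*{Organization of the paper}

Section~\ref{sec:tools} sets up the model and states the completion theorem and the counting tools. The two bounds of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Sections~\ref{sec:array} and~\ref{sec:completion} prove the completion theorem, and Section~\ref{sec:remarks} lists some questions.

\section{Preliminary tools}\label{sec:tools}

\subsection{Items and ports}

Fix $S$, let $k$ be the largest length of a vector in $S$, and put $q:=2+2|S|$. Rows, columns and symbols form three disjoint copies of $[n]$. These are the three \emph{kinds} of \emph{vertices}, and rows and columns are \emph{lines}. The first and last $k$ rows and columns form the \emph{margin}. The \emph{neighbors} of a cell $z$ are the cells $z+d$ with $d\in\pm S$. Distances between cells are taken in the maximum norm.

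There are $2+|S|$ \emph{types} of \emph{items}. A row item is a pair (row, symbol), and a column item is a pair (column, symbol); these are the \emph{line items}. For $s\in S$ of length $j$, an \emph{$s$-item} is an ordered pair $(a,b)$ of symbols with $b-a\notin\{0,\ldots,j-1\}$ modulo $n$. The items of one type form a regular bipartite graph.

An \emph{array} $P$ is a filling of some of the cells with symbols. Each filled cell \emph{uses} its row item and column item, and two filled cells $z,z+s$ use the pair $(P(z),P(z+s))$ of type $s$. The array is \emph{valid} if every pair used is an item and no item is used twice. A valid array without empty cells is an $S$-complete Latin square.

The $q$ \emph{slots} are ``row'', ``column'' and the vectors of $\pm S$. A \emph{port} is a slot together with a row, a column or a symbol, respectively. The ports of a cell $z$ are its row, its column, and $(d,P(z+d))$ for each filled neighbor $z+d$. Writing $x$ in a cell uses one pair for each port $v$ of the cell, and we denote this pair by $\itm vx$. Thus $\itm{(s,a)}x=(x,a)$ and $\itm{(-s,a)}x=(a,x)$. In a valid array, a line port and any other port have at most one cell in common.

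\subsection{Random labels and the completion theorem}

Give each item an independent uniform \emph{label} in $[0,1]$. The following hold with probability $1-o(1)$.
\begin{enumerate}
\item[(L1)] For any at most $2q$ distinct ports $v_i$ and any intervals $I_i\subseteq[0,1]$, there are $n\prod_i|I_i|\pm n^{0.6}$ symbols $x$ such that each $\itm{v_i}x$ is an item with label in $I_i$.
\item[(L2)] For each type and each $t\in[0,1]$, the bipartite graph of items with label at most $t$ has all degrees $tn\pm n^{0.6}$. It has $t|R||R'|\pm n^{1.8}$ edges between any sets $R,R'$ on opposite sides.
\end{enumerate}
Indeed, it suffices to consider endpoints that are multiples of $1/n$, and the items in (L1) are all distinct once $O(1)$ symbols $x$ are omitted. Chernoff's inequality and a union bound then give both statements.

\begin{theorem}[Completion theorem]\label{thm:completion}
Let $1/n\ll\eps\ll\eta\ll\beta\ll\theta$. Call a line item \emph{low} if its label is at most $\theta$, and an $s$-item \emph{low} if its label is at most $\beta$. With probability $1-o(1)$ there is a valid array $A^+$, in which the margin is filled, with the following properties.
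\begin{enumerate}
\item[\textnormal{(C1)}] The set of items used by $A^+$ and the set of low items differ in at most $\eps n^2$ items.
\item[\textnormal{(C2)}] For all but $\eps n^2$ empty cells $z$, any two filled neighbors of $z$ are neighbors of each other.
\item[\textnormal{(C3)}] Every valid array that extends $A^+$ and has at most $\eta n^2$ empty cells differs in at most $\beta n^2$ cells from some $S$-complete Latin square.
\end{enumerate}
\end{theorem}

The array $A^+$ is much larger than the remainder that it can complete. Property (C1) is what allows us to reach so small a remainder.

\subsection{Counting almost-perfect matchings}

We use the following case of \cite[Theorem~3.5]{GJKL}, in the form recorded in~\cite{TZ}. Here $\Delta_2$ is the maximum number of edges containing two given vertices.

\begin{lemma}\label{lem:gjkl}
Fix $m\ge2$, let $\zeta>0$ be sufficiently small, and let $D$ be sufficiently large. Let $\cH$ be an $m$-uniform hypergraph on $N\le\exp(D^{\zeta^3})$ vertices, with all degrees in $[(1-D^{-\zeta})D,D]$ and $\Delta_2(\cH)\le D^{1-\zeta}$. Then $\cH$ has at least $((1-D^{-\zeta^4})D/\e^{m-1})^t$ matchings of size $t:=\lfloor(1-D^{-\zeta^3})N/m\rfloor$.
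\end{lemma}

We need a weighted version that assumes regularity only on average. Given edge weights $w$, the weight of a vertex or of a pair of vertices is the total weight of the edges containing it.

\begin{lemma}\label{lem:weighted}
Fix $m\ge3$ and let $1/n\ll\delta\ll\delta'$. Let $\cH$ be an $m$-uniform hypergraph on $N=O(n^2)$ vertices with edge weights in $[0,n^{-0.95}]$. Suppose that every pair has weight at most $n^{-1/4}$ and that $\sum_u|w(u)-1|=O(\delta n^2)$. Keep each edge $f$ independently with probability $\sqrt n\,w(f)$. With probability $1-o(1)$, the kept edges contain at least
\[
 \left(\sqrt n/\e^{m-1}\right)^{N/m}\exp(-\delta'n^2)
\]
matchings that each leave at most $\delta'n^2$ vertices uncovered.
\end{lemma}

\begin{proof}
Decrease the weights, by $O(\delta n^2)$ in total, so that $w(u)\le1$ for all $u$. Add a set $W$ of $\sqrt\delta\,n^2$ new vertices. For each old vertex $u$, spread the weight $1-w(u)$ evenly over the $m$-sets consisting of $u$ and $m-1$ new vertices. All new vertices now have the same weight $O(\sqrt\delta)$, and a constant weight on the $m$-subsets of $W$ raises it to $1$.

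Sample the edges of the enlarged hypergraph. By Chernoff's inequality, with probability $1-o(1)$ all degrees are $\sqrt n\pm n^{1/3}$ and $\Delta_2\le2n^{1/4}$. Apply Lemma~\ref{lem:gjkl} with $D=\sqrt n+n^{1/3}$. Each matching obtained has at most $|W|$ new edges. Deleting them uncovers at most $|W|$ old vertices and divides the number of matchings by at most $n^{O(|W|)}$. Since $\sqrt\delta\log n=o(\delta')$, the lemma follows.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Put $T:=(2k+1)^22^{q-2}$ and choose
\[
 1/n\ll\eps_0\ll\delta_1\ll\eps_1\ll\cdots\ll\delta_T\ll\eps_T=\eta\ll\beta\ll\theta.
\]
Apply Theorem~\ref{thm:completion} with $\eps=\eps_0$. Its conclusion depends only on the set of low items. We may therefore fix this set and $A^+$ so that (L1) and (L2) hold with conditional probability at least $2/3$. The remaining labels are independent, and uniform on $(\theta,1]$ for line items and on $(\beta,1]$ for $s$-items.

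\smallskip
\noindent\emph{The stages.}
Partition the empty cells by their two coordinates modulo $2k+1$, and then by the set of directions in which they have a filled neighbor. List the classes as $B_1,\ldots,B_T$, keeping classes with the same residues consecutive. We fill them in this order, regarding the cells of $A^+$ as earliest. All cells of $B_j$ have their earlier neighbors in the same directions. Let $p_j$ be $2$ plus the number of these directions. Then
\begin{equation}\label{eq:sums}
 \sum_j|B_j|\ge(1-2\theta)n^2,\qquad \sum_jp_j|B_j|\le(2+|S|)n^2.
\end{equation}

For $d\in\pm S$, let $\tau_dn^2$ be the number of empty cells $z$ for which $z+d$ is earlier than $z$. By (C1), $\tau_s+\tau_{-s}=1-\beta\pm O(\eps_0)$. Split $(\beta,1]$ into intervals $J_s,J_{-s}$ with $|J_d|=\tau_d\pm O(\eps_0)$. The \emph{range} $J(v)$ of a port $v$ is $J_d$ if $v$ has slot $d\in\pm S$, and $(\theta,1]$ if $v$ is a line port.

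In stage $j$, call a cell of $B_j$ \emph{ready} if all its earlier neighbors have been filled and it is not an exception to (C2). Let $m_j(v)$ be the number of ready cells with port $v$. Call $v$ \emph{good} if $m_j(v)\ge\delta_jn$ and the part of $J(v)$ not yet allocated to $v$ has length at least $(1-\delta_j)m_j(v)/n$. In that case allocate to $v$ the next interval $I_j(v)\subseteq J(v)$ of this length. The \emph{stock} of $v$ consists of the items $\itm vx$ with label in $I_j(v)$. The stocks of all ports in all stages are pairwise disjoint.

A ready cell is \emph{active} if all its ports are good. Let $\cH_j$ be the $(p_j+1)$-uniform hypergraph whose vertices are the active cells and the stock items of stage $j$. It has an edge $(z,x)$ whenever $\itm vx$ is in the stock of $v$ for every port $v$ of $z$. This edge consists of $z$ and these items, and has weight
\[
 w(z,x):=\Bigl(n\prod_{v\text{ port of }z}|I_j(v)|\Bigr)^{-1}\le n^{-0.95}.
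\]
Delete the items used by $A^+$, and keep each remaining edge with probability $\sqrt n\,w(z,x)$. The stage \emph{succeeds} if the following hold.
\begin{enumerate}
\item[(S1)] The kept edges contain at least $(\sqrt n/\e^{p_j})^{|B_j|}\exp(-\eps_jn^2)$ matchings that leave at most $\eps_jn^2$ cells of $B_1\cup\cdots\cup B_j$ empty.
\item[(S2)] For all symbols $a,x$ and each vector $h$ of norm at most $2k$, at most $n^{0.6}$ kept edges $(z,x)$ have $a$ in cell $z+h$.
\end{enumerate}
We then choose a uniformly random matching as in (S1) and write $x$ in $z$ for each of its edges $(z,x)$. The array stays valid.

We show that, given (L1), (L2) and the success of the earlier stages, stage $j$ succeeds with probability $1-o(1)$.

\begin{claim}\label{cl:active}
All but $O(\delta_jn^2)$ cells of $B_j$ are active.
\end{claim}

\begin{proof}
We first show that
\begin{equation}\label{eq:demand}
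 \sum_v\bigl(m_1(v)+\cdots+m_j(v)-|J(v)|n\bigr)_+=O(\eps_0n^2).
\end{equation}
Say that an estimate holds \emph{on average} if its errors, summed in absolute value over all vertices, are $O(\eps_0n^2)$. By (C1) and (L2), a line has $(1-\theta)n$ empty cells in $A^+$ on average. This deals with line ports.

For a port $(d,a)$, we count the cells $u$ containing $a$ for which $u-d$ is later than $u$. Up to $O(1)$, the number of them in $A^+$ is the number of occurrences of $a$ in $A^+$ minus the number of items $\itm{(d,a)}x$ used by $A^+$. This is $(\theta-\beta)n$ on average. Let $\mathcal I$ index the classes whose cells $u$ have $u-d$ later. Then
\[
 \tau_dn^2=(\theta-\beta)n^2+\sum_{i\in\mathcal I}|B_i|\pm O(\eps_0n^2).
\]
For $i<j$, the number of cells of $B_i$ containing $a$ is at most the number of rows $\ell$ with $(\ell,a)$ in the stock of stage $i$. By (L1), as a function of $a$ this has mean at most $|B_i|/n+n^{0.6}$ and variance $O(n^{1.6})$. Hence it is at most $|B_i|/n$ on average, and \eqref{eq:demand} follows.

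If $m_j(v)\ge\delta_jn$ and $v$ is not good, then its term in \eqref{eq:demand} is at least $\delta_jm_j(v)$. So $O(\delta_jn^2+\eps_0n^2/\delta_j)$ ready cells are not active. Finally, $O(\eps_{j-1}n^2)$ cells of $B_j$ are not ready.
\end{proof}

\begin{claim}\label{cl:regular}
In $\cH_j$, every pair has weight at most $n^{-1/4}$, and $\sum_u|w(u)-1|=O(\delta_jn^2)$.
\end{claim}

\begin{proof}
Any two ports have $O(n^{0.6})$ ready cells in common. We need only check this for ports $(d,a)$ and $(d',a')$ with $d\ne d'$. If $z+d$ and $z+d'$ both lie in $A^+$, then they are neighbors by (C2), so $a,a'$ determine $z$. Otherwise they were filled at different times, and we apply (S2) to the later one. The bound on pairs follows.

By (L1), every active cell has weight $1\pm n^{-1/3}$. Fix a good port $v$, and suppose that it lies on $m'$ active cells. For each such cell $z$, put $Y_z(x):=n|I_j(v)|\,w(z,x)$, where $w(z,x)=0$ for a non-edge. Choose $x$ uniformly among the symbols with $\itm vx$ in the stock. Then (L1) gives $\EE Y_z=1\pm n^{-1/3}$, and $\EE Y_zY_{z'}=1\pm n^{-1/3}$ whenever $v$ is the only common port of $z$ and $z'$. For the other $O(n^{1.6})$ pairs $z,z'$ we use $Y_zY_{z'}\le(2/\delta_j)^{2q}\le n^{0.05}$. Therefore
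\[
 \EE\Bigl(\sum_zY_z-m'\Bigr)^2=O(n^{5/3}).
\]
The weight of $\itm vx$ is $\sum_zY_z(x)/((1-\delta_j)m_j(v))$. Thus the stock of $v$ contributes $O(\delta_jm_j(v)+m_j(v)-m')$ to $\sum_u|w(u)-1|$. Sum over $v$ and use Claim~\ref{cl:active}.
\end{proof}

By (C1), at most $\eps_0n^2$ stock items are used by $A^+$, so Claim~\ref{cl:regular} survives their deletion. The two claims also give $|V(\cH_j)|/(p_j+1)=|B_j|\pm O(\delta_jn^2)$. Lemma~\ref{lem:weighted} with $\delta'=\eps_j^2$ now shows that (S1) holds with probability $1-o(1)$. Each count in (S2) has mean at most $n^{0.55}$, so Chernoff's inequality gives the same for (S2). Consequently, all stages succeed with probability at least $1/2$.

\smallskip
\noindent\emph{Double counting.}
Fix a possible final array $P$. It determines the matchings of all stages, and hence all the intervals $I_j(v)$. For the process to produce $P$, each of its edges $(z,x)$ must have its labels in the right intervals and must be kept. These events are independent, and each has probability at most
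\[
 (1-\theta)^{-q}\prod_{v}|I_j(v)|\cdot\sqrt n\,w(z,x)=(1-\theta)^{-q}n^{-1/2}.
\]
By (S1) and \eqref{eq:sums}, the process succeeds and produces $P$ with probability at most
\[
 \exp\bigl(O(\theta n^2\log n)\bigr)\prod_j\left(\frac{\e^{p_j}}{n}\right)^{|B_j|}
 \le\exp\bigl(O(\theta n^2\log n)\bigr)\left(\frac{\e^{2+|S|}}{n}\right)^{n^2}.
\]
So there are at least $(n/\e^{2+|S|})^{n^2}\exp(-O(\theta n^2\log n))$ possible final arrays. By (C3), each differs in at most $\beta n^2$ cells from an $S$-complete Latin square, and one square is this close to at most $\exp(O(\beta n^2\log n))$ arrays. As $\theta$ is a negative power of $n$, the bound follows.
\end{proof}

\section{An entropy upper bound}\label{sec:upper}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $L$ be $S$-complete, and let $h\ne0$ have norm at most $2k$. Call $(a,b)$ \emph{$h$-popular} if $a=b$, or if $(L(z+h),L(z))=(a,b)$ for at least $\sqrt n$ cells $z$. Given $h$ and $a$, there are at most $\sqrt n+1$ such $b$. A cell $z$ is \emph{predictable}, with \emph{witness} $h$, if $(L(z+h),L(z))$ is $h$-popular.

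The \emph{profile} of $L$ records the popular pairs, the predictable cells, and one witness for each of them. The number of profiles with $j$ predictable cells is at most $\binom{n^2}{j}\exp(O(j+n^{3/2}\log n))$. Fix one such profile, and let $L$ be uniform among the $M$ squares having it.

Give the cells independent uniform times in $[0,1]$ and reveal $L$ in this order. Let $N_z$ be the number of values still possible for $L(z)$ when its time comes. The chain rule for entropy gives
\[
 \log M\le\sum_z\EE\log N_z.
\]
If $z$ is predictable with witness $h$, then $z+h$ precedes $z$ with probability $1/2$, so $\EE\log N_z\le\frac34\log n+1$.

Call $z$ \emph{plain} if it lies outside the margin and neither it nor any neighbor is predictable. All but $O(j+n)$ cells are plain. Fix $L$ and a plain cell $z$. The symbols $a_d:=L(z+d)$, for $d\in\pm S$, are distinct. Let $x$ differ from them and from $L(z)$. For all but $O(1)$ such $x$, there is for each $d$ a unique cell $z_d$ with $L(z_d)=x$ and $L(z_d+d)=a_d$.

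The cell $z_d$ shares no line with $z$, since otherwise $a_d$ would appear twice in a line. For $d\ne d'$, the equality $z_d=z_{d'}$ holds for fewer than $\sqrt n$ symbols $x$, because $z+d$ is not predictable. Hence, for all but $O(\sqrt n)$ symbols $x$, the following cells are all distinct: $z$, its neighbors, the copies of $x$ in the row and column of $z$, and the cells $z_d,z_d+d$.

Condition on the time $t$ of $z$ and on the set $F$ of directions $d$ for which $z+d$ precedes $z$. The symbol $x$ remains possible only if its row and column copies follow $z$ and, for each $d\in F$, at least one of $z_d,z_d+d$ follows $z$. The conditional mean of $N_z$ is therefore at most
\[
 n(1-t)^2(1-t^2)^{|F|}+O(\sqrt n).
\]
Given $t$, the mean of $|F|$ is $2|S|t$. Jensen's inequality yields
\begin{align*}
 \EE\log N_z&\le\log n+\int_0^1\Bigl(2\log(1-t)+2|S|t\log(1-t^2)
   +\log\bigl(1+O(n^{-1/2}(1-t)^{-q})\bigr)\Bigr)\,dt\\
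 &\le\log n-2-|S|+O(n^{-1/(2q)}).
\end{align*}
For the remaining cells we use $N_z\le n$. Summing over all profiles, the number of squares is at most
\[
 \left(\frac{n}{\e^{2+|S|}}\right)^{n^2}\exp\bigl(O(n^{2-1/(2q)})\bigr)\sum_j\binom{n^2}{j}\bigl(O(n^{-1/4})\bigr)^j.
\]
The last sum is $\exp(O(n^{7/4}))$, which proves the bound.
\end{proof}

\section{The absorbing array}\label{sec:array}

We now construct the array $A^+$ of Theorem~\ref{thm:completion} and check (C1) and (C2). Choose further parameters with
\[
 \eta\ll\gamma\ll\kappa\ll\rho\ll\sigma\ll\beta.
\]
The \emph{reserve} $X$ is the set of items with label at most $\rho$, other than the line items of margin lines.

\subsection{A routing network}

Write $[u,v]$ for a formal arc, with $[v,u]=-[u,v]$ and $[u,u]=0$. Put $\partial(u,v,w):=[u,v]+[v,w]+[w,u]$. A digraph is \emph{balanced} if each node has equal indegree and outdegree.

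\begin{lemma}\label{lem:triples}
Let $G$ be a digraph with between $n$ and $2n$ nodes and maximum degree $O(\rho n)$. There is a multiset $\cT$ of ordered triples of nodes, with each node in $O(\sqrt\rho\,n\log n)$ triples, such that every balanced $E\subseteq G$ satisfies $\sum_{uv\in E}[u,v]=\sum_{f\in\cT'}\partial f$ for some $\cT'\subseteq\cT$.
\end{lemma}

\begin{proof}
Place a hypercube $Q$ on $\Theta(\sqrt\rho\,n)$ nodes, and map all nodes to $Q$ by a map $\pi$ with fibers of size $O(\rho^{-1/2})$. For each arc $uv$, choose a uniformly random $y\in Q$. Walk from $u$ to $\pi(u)$, then to $y$ and on to $\pi(v)$ by correcting coordinates in order, and finally to $v$.

The path from $x$ to a random $y$ can use a given edge of direction $i$ for only $2^i$ vertices $x$, and each does so with probability $2^{-i}$. The same argument applies in reverse to the second half of the walk. Each vertex of $Q$ is the image of $O(\sqrt\rho\,n)$ ends of arcs. By Chernoff's inequality, we can fix the walks so that each edge of $Q$ is traversed at most $\mu=O(\sqrt\rho\,n)$ times.

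For each walk $u=w_0,\ldots,w_r=v$, put the triples $(u,w_{i+1},w_i)$ in $\cT$. Their boundaries sum to $[u,v]-\sum_i[w_i,w_{i+1}]$. Also choose distinct nodes $o_1,\ldots,o_\mu$, and add $(x,y,o_t)$ for every $t$ and every ordered edge $xy$ of $Q$. This multiset satisfies the degree bound.

Given a balanced $E$, take the triples of the walks of its arcs. In the sum of these walks the steps $[u,\pi(u)]$ cancel, leaving an integer circulation $\phi$ on $Q$ with $|\phi|\le\mu$ on each edge. By the integrality theorem for flows, $\phi/\mu$ can be rounded edge by edge to an integer circulation $\phi_1$. Then $|\phi_1|\le1$ and $|\phi-\phi_1|\le\mu-1$. Iterating gives $\phi=\phi_1+\cdots+\phi_\mu$ with $|\phi_t|\le1$. Finally, $\phi_t$ is the sum of $\partial(x,y,o_t)$ over the arcs $xy$ on which it equals $1$.
\end{proof}

An \emph{abstract cell} is a list of $q$ ports, one in each slot. Its vertices may be actual vertices, called \emph{roots}, or \emph{new} vertices whose values will be chosen later. When given a symbol $x$, it \emph{holds} the pairs $\itm vx$ for its ports $v$.

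Fix a type of items, and let $d$ be the corresponding slot (row, column or $s$). Let $X_d$ be the part of $X$ of this type. Let $Y_d$ be a disjoint set of items of this type that avoids margin lines and has maximum degree at most $\rho n$.

\begin{lemma}\label{lem:network}
There are a set of abstract cells and a set of \emph{private} pairs, each private pair involving a new vertex, with the following properties.
\begin{enumerate}
\item[\textnormal{(i)}] Suppose that $X'\subseteq X_d$ and $Y'\subseteq Y_d$ have the same degrees as bipartite graphs. Then the cells can be given symbols so that they hold exactly the private pairs and $(X_d\setminus X')\cup Y'$, each once. We fix such an assignment for $X'=Y'=\varnothing$ and call it the \emph{base state}.
\item[\textnormal{(ii)}] Join any two vertices of a cell, and the two vertices of each private pair. The resulting graph is simple. It has at most $\rho^{1/3}n^2$ new vertices, each of degree $O(1)$, and roots have degree at most $\rho^{1/3}n$. No new vertex is adjacent to two root lines.
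\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Wires and boxes.}
The nodes are the symbols and the ports of slot $d$, excluding margin lines. Let $G$ have an arc $v\to x$ for each $\itm vx\in X_d$ and an arc $x\to v$ for each $\itm vx\in Y_d$. The hypothesis of (i) says that $E:=X'\cup Y'$ is balanced.

A \emph{wire} from node $u$ to node $u'$ is a directed path that alternates between ports of slot $d$ and symbols. Its edges are \emph{positive} if traversed from port to symbol, and \emph{negative} otherwise. The arcs of $G$ are wires of length one. All other wires have length three or four and their own new inner vertices.

Each wire \emph{leaves} one \emph{box} and \emph{enters} another, and the arcs of $G$ leave a special outside box. When a wire is \emph{off}, the box it enters owns its positive edges and the box it leaves owns its negative edges. When it is \emph{on}, they trade. Call a box \emph{settled} if the formal sum of $u'-u$ over its entering wires that are on equals the same sum over its leaving wires that are on. Switching on a wire changes $\sum(x-v)$, taken over the edges $\itm vx$ owned by a box, by $\pm(u'-u)$, with opposite signs for entering and leaving wires. Thus the edges owned by a settled box have the same degrees as when all wires are off.

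Take $\cT$ from Lemma~\ref{lem:triples}, discarding triples with a repeated node. Create a box, called a junction, for each pair of nodes, and let each arc of $G$ enter its junction. For each $(u,v,w)\in\cT$, create a box entered by three wires $u\to v$, $v\to w$ and $w\to u$ that leave their junctions. Switching on $E$ and the wires of $\cT'$ settles all these boxes.

Next we break up the junctions. Reversing a wire while exchanging the boxes that it enters and leaves changes nothing. We may therefore assume that all wires at a junction go from $u$ to $u'$, so that it is settled exactly when equally many entering and leaving wires are on. For $M$ a power of two, the Bene\v s network~\cite{Benes} has $O(M\log M)$ switches, each with two inputs and two outputs, and realizes every bijection between its $M$ inputs and $M$ outputs by edge-disjoint paths. Replace each junction that meets a wire by the smallest such network that is large enough. Its switches are boxes and its links are wires from $u$ to $u'$; unneeded terminals are omitted.

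Now every box other than the outside meets at most four wires, and each node is an end of $O(\sqrt\rho\,n\log^2n)$ wires. For every balanced $E$, all these boxes can be settled with exactly the arcs of $E$ switched on in $G$. It remains to build each box from abstract cells.

\smallskip
\emph{Mixers.}
Let $v_1,\ldots,v_m$ be ports of slot $d$, not necessarily distinct, and let $y_1,\ldots,y_m$ be distinct symbols. Number the slots by $[q]$ and take the least prime $p\ge\max\{m,q\}$. Create new ports $u(h,t)$ of slot $h$, for $h\in[q]$ and $t\in\mathbb Z_p$. For $i\in[m]$, let group $i$ consist of the $p$ cells
\[
 \bigl(u(h,t+hi):h\in[q]\bigr),\qquad t\in\mathbb Z_p.
\]
Each group contains every port once, and two cells share at most one port. Now replace $u(d,0)$ by $v_i$ in group $i$.

For a permutation $\pi$ of $[m]$, give all cells of group $i$ the symbol $y_{\pi(i)}$. The cells then hold the pairs $\itm{v_i}{y_{\pi(i)}}$. They also hold $\itm u{y_j}$ once for every remaining new port $u$ and every $j$, whatever $\pi$ is, and we make these pairs private. We call this structure a \emph{mixer}; it can pair its ports with its symbols in any way.

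\smallskip
\emph{Building a box.}
List the ports $v_1,\ldots,v_m$ and the symbols $x_1,\ldots,x_m$, with repetitions, of the edges that the box owns when all wires are off. Here $m\le8$. Write $i\sim j$ if $\itm{v_i}{x_j}$ is an edge of one of its wires. Create a new port $v_0$ of slot $d$ and a new symbol $y_{ij}$ for each $i\sim j$.

For each $j$, take a mixer with ports $v_0$ and $v_i$ ($i\sim j$), and with symbols $x_j$ and $y_{ij}$ ($i\sim j$). Take also a central mixer whose symbols are all the $y_{ij}$, and whose ports are $v_1,\ldots,v_m$ together with the necessary number of copies of $v_0$.

When the box is settled, it owns $\{\itm{v_{\pi(j)}}{x_j}:j\in[m]\}$ for some permutation $\pi$. In mixer $j$, pair $x_j$ with $v_{\pi(j)}$, pair $y_{\pi(j)j}$ with $v_0$, and pair every other $y_{ij}$ with $v_i$. In the central mixer, pair $y_{\pi(j)j}$ with $v_{\pi(j)}$ and all other symbols with $v_0$. Apart from their own private pairs, the mixers then hold the edges owned by the box, and each of $\itm{v_0}{y_{ij}}$ and $\itm{v_i}{y_{ij}}$ once. Make these last pairs private, along with all wire edges outside $G$. This proves (i).

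Each box contributes $O(1)$ vertices and edges, which gives the bounds in (ii). A port $u(h,t)$ of a mixer is adjacent to at most one root port and at most one root symbol. If it is adjacent to both, then they form an item of $G$ and so are different vertices. Every other new vertex has at most one root neighbor. This gives the rest of (ii).
\end{proof}

\subsection{A greedy embedding}

Split $\mathbb Z_n$ into intervals with lengths in $[n^{1/3},2n^{1/3}]$. A \emph{band} is the set of cells $(z_1,z_2)$ with $z_2-z_1$ in one interval. A cell is \emph{deep} if $z_2-z_1$ is more than $20k$ from both ends of its interval. All but $O(n^{2/3})$ cells of each line are deep. Give the bands independent uniform labels in $[0,1]$.

For intervals $I,J$, define a graph $\Gamma(I,J)$ on the rows, columns and symbols as follows.
\begin{itemize}
\item A line $\ell$ and a symbol $x$ are adjacent if $(\ell',x)$ has label in $I$ for every line $\ell'$ of the same kind with $|\ell-\ell'|\le k$.
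\item Symbols $a,b$ are adjacent if $(a,b)$ and $(b,a)$ are $s$-items with labels in $I$ for every $s\in S$.
\item A row and a column are adjacent if their cell is deep and its band has label in $J$.
\item Lines of the same kind are always adjacent.
\end{itemize}
Put $\Gamma_1:=\Gamma((\rho,\beta],[0,\sigma])$, $\Gamma_2:=\Gamma((\rho,\beta],[0,1])$ and $\Gamma_3:=\Gamma((\beta,\theta],(\sigma,\theta])$. Let $C_0\ge q$ bound the degrees of new vertices in Lemma~\ref{lem:network}. For a large constant $C$, put $\alpha_1:=\sigma^C$, $\alpha_2:=\beta^C$ and $\alpha_3:=\theta^C$. The following hold with probability $1-o(1)$.
\begin{enumerate}
\item[(L3)] For $J=[0,\sigma]$ and $J=(\theta,1]$, the bands with label in $J$ contain $|J|n\pm n^{0.7}$ cells of each line, and $|J||R||R'|\pm n^{1.7}$ cells of each product $R\times R'$ of rows and columns.
\item[(L4)] Every set $W$ of at most $C_0$ vertices has at least $\alpha_in$ common neighbors of each kind in $\Gamma_i$, not counting margin lines. Moreover, for every slot and every symbol $x\notin W$, at least $\rho\alpha_1n$ common neighbors in $\Gamma_1$ give ports $v$ of that slot with $\itm vx\in X$.
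\end{enumerate}
For (L3), let $f$ be the indicator of the chosen intervals minus $|J|$. By Hoeffding's inequality, all its unnormalized Fourier coefficients have modulus at most $n^{0.7}$. These are the eigenvalues of the circulant matrix $(f(z_2-z_1))$, and (L3) follows. In (L4), each candidate is subject to $O(1)$ compatible conditions on labels, so the mean is at least twice the stated bound. An item label affects $O(1)$ candidates and a band label affects $O(n^{1/3})$. The bounded-differences inequality~\cite{McDiarmid} and a union bound give (L4). From now on we fix labels satisfying (L1)--(L4).

Two vertices are \emph{close} if they are equal, or are lines of the same kind at distance at most $10k$. Two unordered pairs \emph{clash} if their elements can be matched into close pairs.

\begin{lemma}\label{lem:embed}
Let $1/n\ll\xi\ll\alpha_i$. Let $K$ be a simple graph on the roots and at most $\xi n^2$ new vertices of specified kinds, with no edge between lines of the same kind. Suppose that roots have degree at most $\xi n$, new vertices have degree at most $C_0$, and no new vertex has two close root neighbors.

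Each root is its own image. Place the new vertices one at a time. The candidates for $u$ are the common $\Gamma_i$-neighbors, of the right kind and outside the margin, of the images of its placed neighbors. Reject a candidate if it creates a clash between two edges, or if it is close to the image of a placed vertex sharing a new neighbor with $u$. Choose uniformly among the others. With probability $1-o(1)$, at most $\sqrt\xi\,n$ candidates are rejected at each step, and the final image has maximum degree at most $\sqrt\xi\,n$.
\end{lemma}

\begin{proof}
The second rule ensures that the edges added in one step do not clash with each other. As long as each vertex has been chosen at most $4\xi n/\alpha_i$ times, the degrees of the image and the number of rejected candidates are $O(\xi n/\alpha_i)$. By (L4), each vertex is then chosen with conditional probability at most $2/(\alpha_in)$. Chernoff's inequality shows that, with probability $1-o(1)$, no vertex ever exceeds this number of choices.
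\end{proof}

\subsection{The construction}

To \emph{place} an abstract cell, we put it at the position $z$ given by the images of its row and column. For each $d\in\pm S$, we write the image of its port of slot $d$ in $z+d$. These neighbors form its \emph{frame}.

\smallskip
\noindent\emph{Step 1: collectors.}
A \emph{collector} is an abstract cell together with a \emph{base symbol}. For each port $v$ other than a margin line, create $\kappa n$ collectors in which $v$ is the only root. For each symbol $y$, create $\kappa n$ collectors in which the base symbol $y$ is the only root. Regard each collector as a clique on $q+1$ vertices. Embed them one after another in $\Gamma_1$ by Lemma~\ref{lem:embed}, placing new base symbols last within their collectors.

Say that a collector \emph{accepts} $x$ if $\itm{v'}x\in X$ for the image $v'$ of each of its new ports. Let $x$ be a symbol other than the root. Since $O(\sqrt\kappa\,n)$ candidates are rejected at each step, (L4) shows that a collector accepts $x$ with conditional probability at least $(\rho\alpha_1/2)^q$. By Chernoff's inequality we may assume the following.
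\begin{enumerate}
\item[(A1)] For each root and each other symbol $x$, at least $\gamma^{1/3}n$ collectors with that root accept $x$. Collectors with the same root share no other vertex.
\end{enumerate}
Place the collectors and write their base symbols in them. Let $Y$ be the set of items that they hold. It has maximum degree $O(\sqrt\kappa\,n)\le\rho n$.

\smallskip
\noindent\emph{Step 2: networks.}
Apply Lemma~\ref{lem:network} to each type, with $Y_d$ the part of $Y$ of that type. Embed the union of the resulting graphs in $\Gamma_1$, including the images from Step~1 as edges between roots. Place the cells and put them in the base state.

As there are no clashes, any two placed cells are more than $10k$ apart, so different frames do not interact. Each item used so far, except those of $X$, comes from its own edge of the embedded graphs, with a line shifted by at most $k$. These items are therefore distinct, and their labels lie in $(\rho,\beta]$. So the array is valid.

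\smallskip
\noindent\emph{Step 3: filling the bands.}
For each empty cell in a band with label at most $\sigma$, create a new symbol. Join it to the row and column of the cell and to the symbols of its neighbors in these bands. Its root symbol neighbors lie in one frame and are distinct. Embed this graph in $\Gamma_2$, with $\xi=O(\sigma)$ and with all earlier images as edges between roots. The array remains valid, and all items used have labels at most $\beta$.

The $O(n^{5/3})$ cells of these bands that have a neighbor in another band are all filled in this step. Each receives a given symbol with conditional probability at most $2/(\alpha_2n)$. We may thus assume that no symbol occurs in more than $n^{0.8}$ of them.

\smallskip
\noindent\emph{Step 4: using the low $s$-items.}
For each unused low $s$-item $(a,b)$, create a new row and a new column, joined to each other and to $a$ and $b$. Embed these in $\Gamma_3$ with $\xi=O(\beta)$. If their images meet in $z$, write $a$ in $z$ and $b$ in $z+s$. These \emph{dominoes} are more than $2k$ from each other and from all earlier cells. Their line items are distinct and have labels in $(\beta,\theta]$. Now exactly the low $s$-items are used, and every symbol occurs $O(\sqrt\beta\,n)$ times.

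\smallskip
\noindent\emph{Step 5: using the low line items.}
Mark the points of $\mathbb Z^2$ independently with probability $1/2$. A \emph{site} is a marked deep cell, in a band with label above $\theta$, with no other marked point within distance $2k$. By (L3) and the bounded-differences inequality, we may assume that every product $R\times R'$ contains $p|R||R'|\pm n^{1.8}$ sites, for some $p=\Theta(1)$.

Let $R_x$ and $R'_x$ be the sets of rows and columns that form an unused low item with $x$. By (L2), their sizes are at least $\theta n/2$ and differ by $O(n^{0.6})$. For each site in $R_x\times R'_x$, form an edge of weight $1/(p|R_x|)$ consisting of the site and the two corresponding items. Applying the estimate on products to the lines of above-average and below-average degree gives $\sum|w(u)-1|=O(n^{1.8}/\theta)$ over these items $u$.

By (L1), each site $z$ has weight $O(\theta)$. Put $f(z):=1-w(z)$ and $F:=\sum_zf(z)$, and add every triple $\{z,z',z''\}$ of sites with weight $2f(z)f(z')f(z'')/F^2$. All sites now have weight $1-O(n^{-2})$. Lemma~\ref{lem:weighted} gives a matching that covers all but $\eps n^2/2$ of the items. Write the corresponding symbols in their sites. No two of these cells, and no such cell and an earlier one, are within distance $2k$.

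\smallskip
\noindent\emph{Step 6: the margin.}
Complete the margin lines one at a time. Throughout, each vertex lies in $O(\theta n)$ used items, apart from the current line and the lines already completed. Say that $x$ \emph{suits} a cell of the current line if $\itm vx$ is an unused item for each of its ports $v$ other than that line. An empty cell $z$ is suited by all but $O(\theta n)$ symbols. So we can fill $z$ directly if at most half of the line is filled.

Otherwise, take a symbol $x$ missing from the line. It suits all but $O(\theta n)$ cells of the line. Hence some cell $z'$, filled while treating this line and more than $2k$ from $z$, is suited by $x$ and contains a symbol $y$ that suits $z$. Move $y$ to $z$ and write $x$ in $z'$. The two cells do not use a common new item, since no neighbor of $z'$ contains $y$.

\smallskip
Let $A^+$ be the resulting valid array. Step~6 uses $O(n)$ items, so (C1) holds. Only $O(n^{5/3})$ empty cells have a neighbor in the margin or in a filled band. The filled neighbors of any other empty cell lie in one domino or one site, which gives (C2).

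Let $A$ be the restriction of $A^+$ to the margin and the bands with label at most $\sigma$. It has two further properties.
\begin{enumerate}
\item[(A2)] All but $O(n)$ of the items used by $A$ have labels at most $\beta$.
\item[(A3)] Each symbol occurs in at most $n^{0.9}$ cells of $A$ that have a neighbor outside $A$.
\end{enumerate}

\section{Proof of the completion theorem}\label{sec:completion}

It remains to prove (C3). The defects of a nearly full array may be concentrated on a few vertices, so we first spread them out.

\begin{lemma}\label{lem:trim}
Let $P\supseteq A$ be valid, with at most $\eta n^2$ empty cells. By changing $O(\sqrt\eta\,n^2)$ cells we can obtain a valid array $P'\supseteq A$ in which each port lies on at most $2\gamma n$ empty cells and each symbol occurs at least $(1-2\gamma)n$ times.
\end{lemma}

\begin{proof}
Let $Z$ consist of the lines with more than $\sqrt\eta\,n$ empty cells, the symbols occurring fewer than $(1-\sqrt\eta)n$ times, and the symbols next to more than $\sqrt\eta\,n$ empty cells. Then $|Z|=O(\sqrt\eta\,n)$. First erase every cell outside $A$ whose symbol is in $Z$. Since $P$ is valid, this adds $O(|Z|)$ empty cells at each port.

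We next perform $O(|Z|n)$ operations, each erasing $O(1)$ cells. Erasing a cell \emph{charges} its lines, its symbol and the symbols of its neighbors. A vertex is \emph{full} once it has been charged $\eta^{1/4}n$ times, and no later operation will charge it. There are always $O(\eta^{1/4}n)$ full vertices, so this rule protects $O(\eta^{1/4}n^2)$ cells.

\smallskip
\emph{Restoring the symbols of $Z$.}
Suppose that $x\in Z$ is missing from a set $R$ of at least $\gamma n$ rows, and hence from a set $R'$ of as many columns. The \emph{zone} of a cell is the set of cells within distance $2k$ of it. By (L3), all but $\sigma|R||R'|+O(\eta^{1/4}n^2)$ cells of $R\times R'$ have a zone that avoids $A$, the lines of $Z$, the earlier zones and the protected cells. Erase one such zone and write $x$ at its center. Repeat until each symbol of $Z$ occurs at least $(1-\gamma)n$ times.

\smallskip
\emph{Filling cells at the ports of $Z$.}
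For a line in $Z$, the \emph{targets} of its port are its empty cells. For a symbol $a\in Z$, the targets of $(d,a)$ are the empty cells $z$ such that $z+d$ is a center containing $a$.

Two targets of one port have no other port in common. This is clear for a line. For $(d,a)$, the centers lie in distinct rows and columns. Moreover, every other filled neighbor of a target is a former target next to the same center, so equal symbols in equal directions would repeat an $s$-item.

Suppose that $v$ has at least $\gamma n$ targets. Then there are at least $\gamma n/2$ symbols $x\notin Z$ for which $\itm vx$ is an unused item. Consider the pairs $(z,x)$ of a target and such a symbol. Discard a pair if, for some other port $v'$ of $z$, the pair $\itm{v'}x$ is not an item, is used by $A$, or is used by a cell that is protected or lies in a zone or a line of $Z$. Each item is needed in this way by at most two pairs $(z,x)$. By (A2) and (L2), we discard at most a proportion $q\beta$ of the pairs, and $O(\eta^{1/4}n^2)$ others. So some pair remains.

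For each of its items $\itm{v'}x$ that is in use, erase a cell outside $A$ that uses it. Then write $x$ in $z$. Filled targets are never erased, so after $O(|Z|n)$ operations every port of $Z$ has fewer than $\gamma n$ targets.

\smallskip
Together with (A3), this gives the required bounds at the vertices of $Z$. Any other vertex has been charged $O(\eta^{1/4}n)$ times, and any other symbol has been written $O(|Z|)$ times. The bounds therefore hold there too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
Let $P$ be as in (C3), and take $P'$ from Lemma~\ref{lem:trim}. Each vertex lies in $O(\gamma n)$ items not used by $P'$. The reserve $X$ is held by the networks, but we now allow each of its items to be \emph{spent} once more. We carry out three rounds of operations.
\begin{enumerate}
\item Fill the empty cells one at a time, using only unspent items of $X$.
\item For each item $\itm vx$ not used by $P'$, take an unchanged collector with root $v$ that accepts $x$ through unspent items. Change its symbol to $x$.
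\item While some symbol $y$ occurs more than $n$ times, choose a symbol $x$ occurring fewer than $n$ times. Take an unchanged collector with root base symbol $y$ that accepts $x$ through unspent items, and change its symbol to $x$.
\end{enumerate}

We check that these choices can be made. By (L1) and (A1), each operation has at least $\gamma^{1/3}n$ candidates before spent items and changed collectors are excluded. Some vertices of an operation are prescribed: the ports in round~1, the vertices $v,x$ in round~2, and $y,x$ in round~3. The others are \emph{chosen}, and each vertex would be chosen by at most one candidate.

We never choose a vertex that has already been chosen $\sqrt\gamma\,n$ times. There are $O(\gamma n^2)$ operations in all, so this excludes $O(\sqrt\gamma\,n)$ candidates. By Lemma~\ref{lem:trim} and this rule, each vertex is also prescribed $O(\sqrt\gamma\,n)$ times. Hence spent items and changed collectors exclude $O(\sqrt\gamma\,n)$ further candidates, and a candidate always remains.

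Let $X'\subseteq X$ be the set of spent items, and let $Y'\subseteq Y$ be the set of items given up by changed collectors. The array is now full. It uses the items of $X'$ twice, those of $Y'$ not at all, and every other item once.

Each line has $n$ cells and each symbol occurs $n$ times. The margin lines have not changed, and each of them contains every symbol once. Thus, for $s\in S$ of length $j$, each symbol is the first entry of exactly $n-j$ pairs of type $s$ and the second entry of exactly $n-j$. For every type, the multigraph of used items therefore has the same degrees as the graph of all items. Equivalently, $X'$ and $Y'$ have the same degrees in each type.

By Lemma~\ref{lem:network}(i), we can change the symbols in the network cells so that they release $X'$ and take up $Y'$, with no other effect on the items used. Every item is then used exactly once, and we have an $S$-complete Latin square. The number of cells changed is $O(\sigma n^2)\le\beta n^2$, which proves (C3).
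\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Our results leave the following questions.

\subsection*{Small orders}
The proof applies only to very large $n$. Is there a row-complete Latin square of every order other than $3$, $5$ and $7$? By Theorem~\ref{thm:complete} and~\cite{Higham}, only finitely many primes remain.

\subsection*{Many distances}
For $k\ge\log n$, the main term in Theorem~\ref{thm:tuscan} is less than $1$, although examples exist whenever $n+1$ is prime. Do Latin Tuscan-$k$ squares exist for all large $n$ with $k=(1-o(1))\log n$?

\end{document}
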